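\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title[The flip diameter of monotone paths]
{Sharp bounds for the flip diameter of monotone paths on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotone paths on a convex polytope are the nodes of a graph whose edges are flips across two-dimensional faces. We prove that the largest diameter of this graph, over 3-dimensional polytopes with $n\ge5$ vertices, is exactly $\lceil (n-2)^2/4\rceil$. This answers a question of Athanasiadis, De Loera and Zhang. In arbitrary dimension the diameter is at most $(n-2)^2$, and this bound is asymptotically attained in dimension four. We also prove their conjecture on the smallest diameter and disprove their conjecture on the number of monotone paths on simple 3-dimensional polytopes.
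\end{abstract}

\maketitle

\section{Introduction and results}

Let $P\subset\RR^d$ be a $d$-dimensional convex polytope and let $f$ be a linear functional which is \emph{generic}, in the sense that it separates the two ends of each edge. Direct every edge towards its end with the larger value of $f$. Then $P$, and each of its faces, has one source and one sink. An \emph{$f$-monotone path} is a directed path from the source of $P$ to its sink. The boundary of a 2-dimensional face consists of two directed paths, and exchanging one for the other inside an $f$-monotone path is called a \emph{flip}. The \emph{flip graph} $G(P,f)$ has the $f$-monotone paths as nodes and the flips as edges.

This graph arises in the theory of fiber polytopes \cite{BS,BKS}, and its nodes are possible runs of the simplex method. Its connectivity was studied in \cite{AER}, and its diameter has been computed for special families, such as certain zonotopes \cite{RR} and cross-polytopes \cite{BD}. The extremal problem was posed by Athanasiadis, De Loera and Zhang \cite{ADZ}. Their Theorem~1.2 states that, over 3-dimensional polytopes with $n$ vertices,
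\[
\left\lceil \frac{(n-2)^2}{4}\right\rceil\ \le\ \max\,\diam G(P,f)\ \le\ (n-2)\left\lfloor\frac{n-1}{2}\right\rfloor .
\]
They left open the following problems, on which we know of no later progress:
\begin{itemize}
\item whether the lower bound is the exact value \cite[Question~5.6]{ADZ};
\item the maximum for simple polytopes, and the minimum \cite[Conjecture~6.1]{ADZ};
\item bounds in dimensions $d\ge4$.
\end{itemize}
Our first result settles the problems in dimension three.

\begin{theorem}\label{thm:three}
Let $P$ range over 3-dimensional polytopes and $f$ over generic linear functionals.
\begin{enumerate}
\item[(a)] If $P$ has $n\ge5$ vertices, then $\max\diam G(P,f)=\lceil (n-2)^2/4\rceil$.
\item[(b)] If $P$ has $m\ge4$ facets, then $\max\diam G(P,f)=\lceil \frac13\lfloor m^2/4\rfloor\rceil$, and the maximum is attained by a simple polytope.
\item[(c)] If $P$ has $n\ge4$ vertices, then $\min\diam G(P,f)=\lfloor (n+5)/4\rfloor$.
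\end{enumerate}
\end{theorem}

The case $n=4$ is a true exception to (a), since the flip graph of a tetrahedron is a 4-cycle. One might expect the bound in (a) to persist in higher dimensions, where there are many more faces to flip across. It fails by a factor which is asymptotically four. Write $\Delta(d,n)$ for the largest diameter of $G(P,f)$ over $d$-dimensional polytopes with at most $n$ vertices.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item[(a)] $\Delta(d,n)\le(n-2)^2$ for all $n>d\ge3$.
\item[(b)] $\Delta(4,n)=(1-o(1))\,n^2$ as $n\to\infty$.
\item[(c)] $\Delta(d,n)=\Theta(n^2)$ for every fixed $d\ge3$.
\end{enumerate}
\end{theorem}

Thus the largest flip diameter over all polytopes with $n$ vertices is asymptotic to $n^2$.

Our last result concerns the number of monotone paths. Conjecture~4.6 of \cite{ADZ} asserts that a simple 3-dimensional polytope with $2n$ vertices has at most $F_{n+2}+1$ of them, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. Cl\'ement and Guyer \cite{CG} proved the upper bound $O(1.6779^n)$ and extended the conjecture to nonplanar graphs. Both conjectures fail, even as to the exponential growth rate.

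\begin{theorem}\label{thm:count}
For every $n=3^k$ with $k\ge3$, some simple 3-dimensional polytope with $2n$ vertices has more than $1.63^n$ monotone paths. For $n=27$ there is one with $537614$ monotone paths, whereas $F_{29}+1=514230$.
\end{theorem}

Section~\ref{sec:pre} collects background. Theorem~\ref{thm:three} is deduced in Section~\ref{sec:three} from an exact formula for the flip distance. The face potentials used there are a classical tool for planar flows and orientations \cite{KNK,Fe}; see \cite{ZQZ} for flip distances between orientations. Theorem~\ref{thm:all} is proved in Section~\ref{sec:high}. Its upper bound deforms a path into a coherent one, in the spirit of \cite{BKS}. Its lower bound uses an invariant with values in a free group. The construction assembles flattened and rotated copies of one configuration, a device also used by Black and Xue \cite{BX} to force long coherent paths. Section~\ref{sec:count} proves Theorem~\ref{thm:count}, and Section~\ref{sec:end} lists what remains open.

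\section{Preliminaries}\label{sec:pre}

We refer to \cite{Zi} for standard facts about polytopes and write $\dist$ for the distance in $G(P,f)$.

\subsection{Fibers and flips}
After a small perturbation, $f$ takes distinct values on the vertices. We write $\RR^d=\RR\times V$, where $f$ is the first coordinate, and call $f(v)$ the \emph{time} of $v$. The \emph{fiber} at time $t$ is $P(t)=\{g\in V:(t,g)\in P\}$. A vertex is \emph{inner} if it is neither the source nor the sink of $P$. The \emph{side vertices} of a 2-face $F$ are its vertices other than its own source and sink. Every 2-face has at least one, and a flip across $F$ inserts or deletes exactly the side vertices of $F$.

\subsection{Coherent paths}\label{sec:cones}
Let $0\ne\omega\in V^*$. A face of $P$ is \emph{$\omega$-exposed} if it is the set of maximizers of $\omega-af$ for some $a\in\RR$. These faces are the preimages of the vertices and edges on the upper boundary of the polygon $(f,\omega)(P)$. Let $N(G)$ be the set of $\omega$ for which $G$ is $\omega$-exposed. For an inner vertex $v$, let $C(v)$ be the set of $\omega$ for which $v$ lies in an $\omega$-exposed face.

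If the relative interior of $G$ meets a fiber $P(t)$ with $t$ interior to $f(P)$, then $N(G)$ is the relative interior of the normal cone of the corresponding face of $P(t)$. We will use the following standard consequences, where $v$ is an inner vertex.
\begin{itemize}
\item $C(v)\cup\{0\}$ is a pointed closed convex cone with interior $N(v)$.
\item $N(G)$ is convex. It is open if $G$ is an edge, has codimension one if $G$ is a 2-face, and has codimension at least two if $\dim G\ge3$. If $e$ is an edge of a 2-face $F$, then $N(F)$ lies in the boundary of $N(e)$.
\item $N(G)\subseteq N(v)$ if $v$ is the source or the sink of $G$, while $N(G)\cap N(v)=\varnothing$ if $G$ has vertices both earlier and later than $v$.
\end{itemize}
For generic $\omega$, the $\omega$-exposed edges form a monotone path $\gamma_\omega$, called \emph{coherent} \cite{BS}. It contains $v$ if and only if $\omega\in N(v)$.

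\section{On the diameter in dimension three}\label{sec:three}

In this section $P$ has dimension three, $n$ vertices and $m$ facets. Orient its boundary, so that each directed edge $e$ has a left facet $l(e)$ and a right facet $r(e)$. We regard monotone paths as $0/1$ functions on the edges. A \emph{potential} for a pair $(\gamma,\delta)$ of monotone paths is an integer function $\varphi$ on the facets such that
\begin{equation}\label{eq:pot}
\varphi(l(e))-\varphi(r(e))=\delta(e)-\gamma(e)\qquad\text{for every edge }e.
\end{equation}
Since $\delta-\gamma$ is a cycle on a sphere, a potential exists and is unique up to an additive constant.

\begin{proposition}\label{prop:dist}
For every potential $\varphi$ there is a walk from $\gamma$ to $\delta$ in $G(P,f)$ which flips across each facet $F$ exactly $|\varphi(F)|$ times. Moreover,
\[
\dist(\gamma,\delta)=\min_{c\in\mathbb Z}\ \sum_F|\varphi(F)-c| .
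\]
\end{proposition}

\begin{proof}
A flip across $F$ has potential $\pm\mathbf 1_F$, and potentials add along a walk. So the distance is at least the stated minimum, and it suffices to prove the first assertion. We use induction on $\sum_F|\varphi(F)|$. If $\varphi=0$, then $\gamma=\delta$. Otherwise, exchanging left and right if necessary, we may assume that $\max\varphi>0$.

Draw an arc $l(e)\to r(e)$ for every edge $e\notin\gamma$. The resulting digraph on the facets is acyclic. Indeed, a directed cycle would be dual to an edge cut of the graph of $P$ with all edges pointing the same way. Such a cut separates the source from the sink, so it contains an edge of $\gamma$.

Hence some facet $F$ maximizing $\varphi$ receives no arc from another maximizer. If $r(e)=F$ and $e\notin\gamma$, then \eqref{eq:pot} gives $\varphi(l(e))\ge\varphi(F)$, a contradiction. So $\gamma$ contains the whole left side of $F$. Flipping across $F$ replaces $\varphi$ with $\varphi-\mathbf 1_F$, and the induction hypothesis applies.
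\end{proof}

Fix $\gamma,\delta$ and $\varphi$. Each inner vertex $v$ is a side vertex of exactly two facets $L_v,R_v$, and we set $y_v=\varphi(L_v)+\varphi(R_v)$. Summing \eqref{eq:pot} over the edges entering $v$ shows that $|\varphi(L_v)-\varphi(R_v)|$ equals $1$ if $v$ lies on exactly one of the two paths, and $0$ otherwise.

\begin{lemma}\label{lem:gaps}
\begin{enumerate}
\item[(i)] The numbers $y_v$ form a set of consecutive integers, possibly with repetitions.
\item[(ii)] Each integer strictly between $\min\varphi$ and $\max\varphi$ is the value of $\varphi$ on at least three facets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in f(P)$ be a time which is not that of a vertex. Set $s(t)=\varphi(l(e))+\varphi(r(e))$, where $e$ is the edge of $\gamma$ at time $t$. As we go around the polygon $P(t)$, the potential can change only at the points of $\gamma$ and $\delta$. So on the facets meeting $P(t)$ it is constant, equal to $s(t)/2$, if the paths agree at time $t$, and it takes the two values $(s(t)\pm1)/2$ otherwise.

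For $t$ just before or just after an inner vertex $v$, both $L_v$ and $R_v$ meet $P(t)$. Thus $|y_v-s(t)|\le1$. Moreover, $y_v=s(t)$ if the paths agree at time $t$, or if $v$ lies on exactly one of them.

(i) By the last inequality, the values $y_v$ and $s(t)$ together form a set of consecutive integers. It remains to see that each $s(t)$ equals some $y_v$. This is clear if the paths agree at time $t$. Otherwise, consider the maximal interval around $t$ on which they disagree. The function $s$ is constant on it, since $s$ changes neither at a vertex lying on exactly one path nor at a vertex lying on neither. The interval contains a vertex $v$ of the first kind, because the graph of $P$ has no multiple edges. Then $s(t)=y_v$.

(ii) Let $\min\varphi<j<\max\varphi$. Then $s$ takes values below and above $2j$, and it jumps by at most $2$. So either $s(t)=2j$ for some $t$, or $s$ jumps between $2j-1$ and $2j+1$ at some vertex time $t$. In both cases every facet containing an edge of the polygon $P(t)$ has potential $j$, and there are at least three such facets.
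\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(a) The lower bound is \cite[Lemma~2.1]{ADZ}, which gives for each $n$ a stacked polytope with $n$ vertices and flip diameter at least $\lceil(n-2)^2/4\rceil$. For the upper bound, recall that every facet has a side vertex and that $|\varphi(L_v)-\varphi(R_v)|\le1$. Proposition~\ref{prop:dist} therefore gives, for every integer $c$,
\[
\dist(\gamma,\delta)\le\sum_v\bigl(|\varphi(L_v)-c|+|\varphi(R_v)-c|\bigr)=\sum_v|y_v-2c| .
\]
Sort the $y_v$ as $y_1\le\dots\le y_q$, where $q=n-2\ge3$. Consecutive terms differ by at most one, by Lemma~\ref{lem:gaps}(i). Hence each middle term $\mu$ of this list satisfies $\sum_i|y_i-\mu|\le\lfloor q^2/4\rfloor$, and we are done if some middle term is even.

Otherwise the middle terms, of which there are one or two, have a common odd value $\mu$. Averaging over $2c=\mu\pm1$ gives $\dist(\gamma,\delta)\le\sum_i\max(|y_i-\mu|,1)$. For odd $q$ this is at most $\lfloor q^2/4\rfloor+1=\lceil q^2/4\rceil$. For even $q\ge4$ it is at most
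\[
2\bigl(1+1+2+\dots+(q/2-1)\bigr)=q^2/4-q/2+2\le q^2/4 .
\]

(b) Let $A_j$ be the number of facets with $\varphi\le j$. Taking $c$ to be a median in Proposition~\ref{prop:dist} gives
\begin{equation}\label{eq:levels}
\dist(\gamma,\delta)=\sum_j\min(A_j,m-A_j).
\end{equation}
By Lemma~\ref{lem:gaps}(ii), the $A_j$ with $0<A_j<m$ differ pairwise by at least three. Now $\min(x,m-x)$ is the number of cells on the $x$th antidiagonal of a $\lfloor m/2\rfloor\times\lceil m/2\rceil$ board. Partition the board into straight strips of three cells and one rectangle with $0$, $1$, $2$ or $2\times2$ cells. Antidiagonals which are at least three apart cover at most one cell of each strip, and at most $0,1,1,2$ cells of the rectangle, respectively. This proves the upper bound.

For the lower bound consider the following digraph. Three internally disjoint paths, called \emph{rails} and indexed modulo $3$, join the source to the sink. For $1\le j\le m-3$ an edge, called the $j$th \emph{rung}, leads from rail $j$ to rail $j+1$, and each rung is earlier than the next. For $m=4$ this is a tetrahedron. To add rung $j$, truncate the sink so that the new vertices on rails $j,j+1,j+2$ appear in this order of time. Hence the digraph comes from a simple polytope with $m$ facets.

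Name its facets $G_{-2},\dots,G_{m-3}$, where $G_j$ lies between rails $j$ and $j+1$ and begins at rung $j$, or at the source if $j\le0$. Let $\gamma$ use all the rungs and let $\delta$ be rail $\rho$. A rung separates some $G_{j-3}$ from $G_j$. An edge of rail $j+1$ separates $G_j$ from $G_{j-2}$ if it lies on $\gamma$, and $G_j$ from $G_{j+1}$ if it does not. It follows that $G_j\mapsto\lfloor(j-\rho)/3\rfloor$ is a potential, up to sign. So \eqref{eq:levels} counts the cells on all antidiagonals in one residue class modulo $3$. The three choices of $\rho$ give the three classes, and one of them covers at least a third of the board.

(c) Apply Proposition~\ref{prop:dist} with $\gamma=\delta$ and $\varphi\equiv1$. We get a closed walk which flips across each facet once. By the distance formula, two of its nodes which are $i$ steps apart are at distance $\min(i,m-i)$. Euler's formula gives $m\ge\lceil n/2\rceil+2$, so
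\[
\diam G(P,f)\ge\lfloor m/2\rfloor\ge\lfloor(n+5)/4\rfloor .
\]
By \cite[Theorem~1.1]{ADZ}, for every $n\ge4$ some pair $(P,f)$ has exactly $\lceil n/2\rceil+2$ monotone paths. For such a pair our walk is a Hamiltonian cycle and $m=\lceil n/2\rceil+2$, so equality holds.
\end{proof}

\section{On the diameter in higher dimensions}\label{sec:high}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Let $v_1,\dots,v_n$ be the vertices in order of time. Let $\omega$ turn once around the origin in a generic 2-dimensional subspace of $V^*$. It meets no $N(G)$ with $\dim G\ge3$, and $\gamma_\omega$ is defined except in finitely many directions. In an exceptional direction the exposed faces form a chain of edges and polygons. The coherent paths just before and just after lie in this chain, so they differ by flips across some of these polygons.

Each such flip inserts or deletes an inner vertex. Since $N(v)$ is convex, each inner vertex $v$ is inserted at most once and deleted at most once during the turn. For a generic pair $\omega,\omega'$ we draw two conclusions.
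\begin{enumerate}
\item[(1)] $\dist(\gamma_\omega,\gamma_{\omega'})\le n-2$, by using the cheaper of the two ways around.
\item[(2)] Suppose that $\omega,\omega'\in N(v_i)$, where $v_i$ is inner. Then the part of $\gamma_\omega$ after $v_i$ can be turned into that of $\gamma_{\omega'}$ by at most $2(n-1-i)$ flips, and the part before $v_i$ by at most $2(i-2)$ flips. Here we move along the segment from $\omega$ to $\omega'$, which lies in $N(v_i)$.
\end{enumerate}

Let $\gamma$ be a monotone path and choose a generic $\omega_e\in N(e)$ for each of its edges. Let $e_0$ be its edge at a time between $v_{\lfloor n/2\rfloor}$ and the next vertex. Let $p$ and $q$ be the numbers of inner vertices of $P$ before and after that time, so that $p+q=n-2$ and $|p-q|\le1$.

For an edge $e$ of $\gamma$, consider the path which follows $\gamma$ through $e$ and then follows $\gamma_{\omega_e}$. For the last edge this is $\gamma$ itself. If $e,e'$ are consecutive edges meeting at $v_i$, then by (2) the two corresponding paths are at distance at most $2(n-1-i)$. So at most $q(q-1)$ flips make $\gamma$ agree with $\gamma_{\omega_{e_0}}$ after $e_0$. Symmetrically, at most $p(p-1)$ further flips make the two agree before $e_0$. Treating a second path in the same way and using (1), we obtain
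\[
\diam G(P,f)\le 2p(p-1)+2q(q-1)+n-2\le(n-2)^2 . \qedhere
\]
\end{proof}

The rest of this section shows that essentially none of these flips can be avoided when $d=4$. In that case the directions in $V^*$ form a 2-sphere, on which a monotone path traces a curve. We arrange for this curve to wind around certain points, so that almost every vertex of the path contributes a letter to a word in a free group. We also arrange for almost every cone $N(w)$ to contain a barrier which has to be crossed once for each letter.

\subsection{A spiral in the plane}
Fix an integer $s\ge2$ and a number $0<\varepsilon<1$, and set $L=2s+7$. Choose $1<\xi_0<\dots<\xi_{L+3}<1+\varepsilon$ and a large number $R$, and let
\[
z_j=(-1)^j(\xi_j,R^j)\in\RR^2\qquad(0\le j\le L+3).
\]
We call $z_0,z_5,z_L$ the \emph{posts}. The \emph{tour} is the closed polygonal curve through the points with indices
\begin{gather*}
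6,7,\dots,L-1,\quad L+1,L+2,L+3,L+1,\quad L-1,L-2,\dots,6,\\
4,\quad 3,1,2,3,1,2,3,\quad 4,6 .
\end{gather*}
It spirals outwards, runs around a triangle, spirals back, and runs twice around a small triangle. Its segments are called \emph{lanes} and their endpoints \emph{corners}. The lanes $z_jz_{j+1}$ with $6\le j\le L-2$ are \emph{long}. The tour has $4s+15$ steps, of which $4s$ are along long lanes. The \emph{short tour} runs only once around the small triangle.

Draw the ray $\{\tau z:\tau\ge1\}$ from each post $z$. Record a clockwise crossing of the ray of $z_0,z_5,z_L$ by the letter $a,b,c$, respectively, and a counterclockwise crossing by the inverse letter.

\begin{lemma}\label{lem:word}
For large $R$, the short tour has the reduced word
\[
X=(ab)^s\,ac\,(a^{-1}b^{-1})^{s-1},
\]
and the tour has the reduced word $Xa$.
\end{lemma}

\begin{proof}
The ray of $z_i$ misses every lane whose endpoints have indices below $i$, as one sees by comparing abscissae. If $i<j$, the lane $z_jz_{j+1}$ meets the line through $0$ and $z_i$ once, at an abscissa within $O(1/R)$ of that of $z_j$. So the step from $z_j$ to $z_{j+1}$ crosses the ray of $z_i$ exactly when $i\equiv j\pmod 2$, and it does so clockwise. A lane $z_jz_{j+2}$ misses the ray of $z_i$ for $i<j$, since it lies on one side of that line, and for $i=j+1$, since it lies in the opposite half-plane. The word is therefore $(ab)^s\cdot acb\cdot(ab)^{-s}\cdot a^\mu$, where $\mu\in\{1,2\}$ is the number of rounds of the small triangle. This reduces to $Xa^{\mu-1}$.
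\end{proof}

Let $h(x,y)=x^M$, where $M$ is even, and let $\lambda_z$ be the affine function tangent to $h$ at $z$.

\begin{lemma}\label{lem:plane}
For large $R$, and then large $M$, one can choose an affine function $g_A$ for each lane $A$, and for each long lane two points called its \emph{anchors}, one near each endpoint, with the following properties. Call the corners, posts and anchors \emph{marked} points.
\begin{enumerate}
\item[(i)] The marked points have distinct abscissae, with $1<|x|<1+\varepsilon$.
\item[(ii)] We have $g_A\le h$ at every marked point, with equality exactly at the endpoints and anchors of $A$. Moreover, $g_A$ depends on $y$.
\item[(iii)] For marked $z$ we have $\lambda_z<h$ at all other marked points, and $\lambda_z<0$ on the strip $|x|\le1-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<j$, the vertical line through $z_i$ meets $z_jz_{j+1}$ and $z_{j+1}z_{j+2}$ at ordinates of opposite signs and of orders $R^{j+1}$ and $R^{j+2}$. So $z_i$ is interior to the triangle $z_jz_{j+1}z_{j+2}$. Consequently each lane $A=z_iz_j$ with $i<j$ is a side of the triangle $z_{j-2}z_{j-1}z_j$, and there is an affine function $\chi$ which vanishes on $A$ and is negative at the other points among $z_0,\dots,z_j$.

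Let $g_0$ be the affine function of $x$ which agrees with $h$ at $z_i$ and $z_j$, and set $g_A=g_0+\theta\xi_j^M\chi$. At all the points $z_l$ we have $g_0=O(\xi_j^M)$, uniformly in $M$. So for $\theta$ in a fixed interval of large numbers, $g_A$ is negative at the other points among $z_0,\dots,z_j$. For $l>j$ we have $g_A(z_l)=O(\xi_j^M)$, which is less than $h(z_l)=\xi_l^M$ when $M$ is large.

At an endpoint of $A$, the gradient of $g_0-h$ is horizontal and nonzero, by strict convexity, while that of $\chi$ is not horizontal. So the gradient of $g_A-h$ is not horizontal, and its direction varies with $\theta$. An endpoint $z$ of a long lane $A$ lies on exactly one other lane $B$. For generic choices of the parameters $\theta$, the functions $g_A-h$ and $g_B-h$ are local coordinates at $z$. Choose the anchor close to $z$, with $g_A=h$ and $g_B<h$. Since $x$ is a local coordinate on the curve $g_A=h$, all abscissae can be made distinct. This gives (i) and (ii). Part (iii) follows from the strict convexity of $x^M$ once $M>1/\varepsilon$.
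\end{proof}

\subsection{The polytope}
Fix an even number $k\ge4$ and take $\varepsilon$ with $(1+\varepsilon)\cos(\pi/k)<1-\varepsilon$. For $1\le i\le k$, let \emph{copy $i$} be the image of the configuration above under $(x,y)\mapsto(x,\kappa y)$ followed by the rotation through $\pi i/k$. The functions $h,g_A,\lambda_z$ and the strip are carried along. A marked point is called \emph{left} or \emph{right} according to the sign of its original abscissa. For small $\kappa>0$ and all $i\ne j$:
\begin{enumerate}
\item[(P1)] the marked points of copy $j$ lie in the interior of the strip of copy $i$;
\item[(P2)] every segment from a left to a right marked point of copy $i$ crosses every such segment of copy $j$.
\end{enumerate}

Choose $K>3$ such that $3g_A(z)<Kh(z)$ for all lanes $A$ and all marked points $z$ of all copies, where $h(z)$ is taken in the copy of $z$. Set
\[
\ell_i(t)=K^i+K^{-i}t,\qquad I_i=[K^{2i},2K^{2i}],\qquad T=3K^{2k}.
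\]
On $I_j$ we have $\ell_j\le3K^j$, and $\ell_i\ge K^{j+1}$ for every $i\ne j$.

Let $V$ be the 3-dimensional space of affine functions on $\RR^2$. Identifying $z\in\RR^2$ with the functional $g\mapsto g(z)$ makes $\RR^2$ an open hemisphere of the sphere $S$ of directions in $V^*$. Let $\infty\in S$ be the antipode of the origin of $\RR^2$. We regard the cones of Section~\ref{sec:cones} as subsets of $S$.

Let $r$ be a positive integer and let $\eta>0$ be small. We define two kinds of points in $\RR\times V$.

\smallskip\noindent\emph{Main points.} In copy $i$, list the lanes of $r$ consecutive tours, followed by the lane $z_6z_7$ once more. Assign increasing times in $I_i$ to the entries of this list. An entry $A$ with time $t$ gives the point
\[
\bigl(t,\ \ell_i(t)g_A-\eta t^2\bigr).
\]

\noindent\emph{Auxiliary points.} Each post or anchor $z$ of copy $i$ gives the two points
\[
\bigl(0,\ \ell_i(0)\lambda_z\bigr)\qquad\text{and}\qquad\bigl(T,\ \ell_i(T)\lambda'_z\bigr).
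\]
For a post, $\lambda'_z=\lambda_z$. For an anchor of $A$, we let $\lambda'_z$ be a small perturbation of $\lambda_z$, with the same value at $z$, such that $\lambda_z-g_A$ and $\lambda'_z-g_A$ have independent linear parts. This is possible because $g_A$ depends on $y$ and $\lambda_z$ does not. Finally we add $(0,-K')$ and $(T,-K')$, where $K'$ is a large constant.

\smallskip
Perturb all the points slightly and generically, and let $P$ be their convex hull. It is a simplicial 4-dimensional polytope with at most $kr(4s+15)+O(1)$ vertices. From now on, implied constants depend only on $s$ and $k$.

\begin{lemma}\label{lem:poly}
If $\eta$, and then the perturbation, are small enough, the following hold.
\begin{enumerate}
\item[(i)] Every main point $w$ is an inner vertex of $P$, and its lane is contained in $N(w)$.
\item[(ii)] Let $z$ be a corner. If $w,w^*$ are consecutive in time among the main points whose lanes have $z$ as an endpoint, then $ww^*$ is an edge and $z\in N(ww^*)$.
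\item[(iii)] Neither a post nor $\infty$ lies in $C(w)$ for any main point $w$.
\item[(iv)] For each main point $w$ with a long lane there are points $z_w^-,z_w^+$, as close as desired to the two anchors of that lane, which lie in $C(w)\setminus N(w)$ and in no $C(v)$ with $v\ne w$ main. The open segment $W_w$ between them lies in $N(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the unperturbed points with $\eta=0$, and let $z$ be a marked point of copy $i$. Every point $(t,g)$ satisfies
\begin{equation}\label{eq:support}
g(z)\le\ell_i(t)h(z).
\end{equation}
Equality holds only for the main points whose lane has $z$ as an endpoint or anchor, and for the auxiliary points of $z$. For the points of copy $i$ this is Lemma~\ref{lem:plane}. For the other main points it follows from the choice of $K$. For the other auxiliary points the left side is negative, by (P1). The strict inequalities persist for small $\eta$.

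Now let $\eta>0$, still without perturbing, and let $z$ be a corner of copy $i$. For an affine function $\psi(t)$, consider
\[
(t,g)\mapsto g(z)-\ell_i(t)h(z)-\eta\psi(t).
\]
It equals $\eta(-t^2-\psi(t))$ on the main points whose lanes end at $z$, and it is negative on all other points when $\eta$ is small. Taking for $\psi$ the tangent to $-t^2$ at the time of $w$ shows that $z\in N(w)$, and (i) follows by convexity. Taking the chord through the times of $w$ and $w^*$ gives (ii).

In the direction of a post, or of $\infty$, every main point lies strictly below the segment joining the two corresponding auxiliary points. This gives (iii).

For (iv), let $w$ have long lane $A$ in copy $i$, let $z$ be an anchor of $A$, and let $\psi$ be the tangent to $-t^2$ at the time of $w$. By the choice of $\lambda'_z$, the equations
\[
\ell_i(0)(\lambda_z-g_A)(z')=\eta\psi(0),\qquad \ell_i(T)(\lambda'_z-g_A)(z')=\eta\psi(T)
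\]
have a unique solution $z'$, which tends to $z$ as $\eta\to0$. The function
\[
(t,g)\mapsto g(z')-\ell_i(t)g_A(z')-\eta\psi(t)
\]
vanishes at $w$ and at the two auxiliary points of $z$. It is negative at the other main points with lane $A$, by the strict concavity of $-t^2$, and at all remaining points, by \eqref{eq:support} and continuity. These three points are not collinear, so they span a triangular face $F$ with $z'\in N(F)$. As $F$ extends in time beyond all main points, $z'$ lies in $C(w)\setminus N(w)$ and in no other $C(v)$ with $v$ main. The triangles for the two anchors meet only in $w$. Hence a positive combination of functionals exposing them exposes $w$, that is, $W_w\subseteq N(w)$.

Finally, a simplex face remains a face after a small perturbation, and it is exposed by a nearby functional. For a vertex or an edge only the coefficient of $f$ needs adjusting. So all assertions survive the perturbation.
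\end{proof}

We take the points $z_w^\pm$ so close to the anchors that (P1) and (P2) remain true when they are counted as marked points.

We now define two monotone paths, and label some of their edges $e$ with points $\omega_e\in N(e)$. The path $\gamma$ visits all main points in order of time. Within a copy, two consecutive main points span an edge by Lemma~\ref{lem:poly}(ii), and we label it with the corner between the two steps. The last main point $w$ of copy $i$ and the first main point $w^*$ of copy $i+1$ have crossing lanes, by (P2). The crossing point lies in $N(w)\cap N(w^*)$, and no vertex has a time between those of $w$ and $w^*$. So $ww^*$ is an edge whose cone contains the crossing point, which we take as its label. We extend $\gamma$ arbitrarily to the source and the sink.

The path $\delta$ is obtained from $\gamma$ by omitting, in every tour, the first main point with lane $z_1z_2$. By Lemma~\ref{lem:poly}(ii), its two neighbors span an edge which can be labelled $z_3$. Thus the labels of $\gamma$ trace tours, and those of $\delta$ trace short tours.

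\subsection{Counting flips}
Fix any walk from $\gamma$ to $\delta$ in $G(P,f)$. For a main point $w$ with a long lane, let $\nu(w)$ be the number of flips which insert $w$. Both paths contain $w$, so the same number of flips delete it. Since $P$ is simplicial, each flip affects a single vertex. The length of the walk is therefore at least $2\sum_w\nu(w)$.

\begin{proposition}\label{prop:pair}
Let $1\le j<k/2$. Let $w$ and $w'$ be main points with long lanes in copies $j$ and $k+1-j$, respectively. Then
\[
\nu(w)+\nu(w')\ge 8sr(k-2j)-O(1).
\]
\end{proposition}

\begin{proof}
Let $t$ be a time just after $w$ and $t'$ a time just before $w'$. Call the $k-2j$ copies $i$ with $j<i<k+1-j$ \emph{intermediate}. Let $Z\subset S$ consist of $\infty$, the points $z_w^\pm$ and $z_{w'}^\pm$, and the posts of the intermediate copies. By Lemma~\ref{lem:poly}, $Z$ misses $C(v)$ for every vertex $v$ with time between $t$ and $t'$, and it misses $N(w)$ and $N(w')$.

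\smallskip\noindent\emph{Step 1: a homotopy.}
Extend the labelling to a choice of $\omega_e\in N(e)\setminus Z$ for all edges $e$. For each 2-face $F$ choose $\omega_F\in N(F)$ such that the geodesic arcs $\omega_e\omega_F$, for the edges $e$ of $F$, avoid $Z$. Only finitely many choices are excluded.

For a monotone path $\beta$, join the points $\omega_e$ of its successive edges between times $t$ and $t'$ by geodesic arcs. The arc at a vertex $v$ lies in $N(v)$, so we get a curve $\bar\beta$ in $S\setminus Z$.

Our walk also defines a curve $\Gamma_\tau$ in $S\setminus Z$ for every time $\tau\in[t,t']$ which is not that of a vertex. A flip across a face $F$ meeting $P(\tau)$ replaces the edge $e$ of the path at time $\tau$ with another edge $e'$, and it contributes the arcs $\omega_e\omega_F$ and $\omega_F\omega_{e'}$. The other flips contribute nothing. We claim that
\begin{equation}\label{eq:homotopy}
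\bar\gamma\cdot\Gamma_{t'}\ \simeq\ \Gamma_t\cdot\bar\delta\qquad\text{in }S\setminus Z,\text{ with fixed endpoints.}
\end{equation}
By subdividing, it suffices to check this for a single flip, across a face $F$, and for two times with a single vertex $v$ between them. If $v\notin F$, the two sides coincide. If $v$ is the source or sink of $F$, both sides lie in $N(v)$. If $v$ is a side vertex of $F$, with edges $e,e^*$ in $F$, the two sides differ by the triangle $\omega_e\omega_{e^*}\omega_F$, which lies in $C(v)$. Since $C(v)$ is convex and misses $Z$, the claim follows.

\smallskip\noindent\emph{Step 2: words.}
Join each point of $Z\setminus\{\infty\}$ to $\infty$ by its outward radial ray, continued along a great circle. These rays meet only at $\infty$, and we may assume that all curves are in general position with respect to them. Recording the crossings assigns to each curve an element of the free group on $Z\setminus\{\infty\}$, which depends only on its homotopy class. Write $a_i,b_i,c_i$ for the letters of the posts of copy $i$. A \emph{switch} in a reduced word is a pair of adjacent letters, one of which is $a_i^{\pm1}$ and the other $b_i^{\pm1}$ or $c_i^{\pm1}$, for the same $i$. Let $\sigma(U)$ be the number of switches in the reduced form of $U$.

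By (P1), the lanes of one copy miss the rays of all other copies. Within an intermediate copy, $\bar\gamma$ starts and ends on the lane $z_6z_7$, at points inside the strip. This lane crosses only the ray of $z_0$, and does so between $z_6$ and the strip. By Lemma~\ref{lem:word}, the words of $\bar\gamma$ and $\bar\delta$ are therefore $\alpha_1u_\gamma\alpha_1'$ and $\alpha_2u_\delta\alpha_2'$, where
\[
u_\gamma=\prod_i a_i^{-1}(X_ia_i)^ra_i,\qquad u_\delta=\prod_i a_i^{-1}X_i^{\,r}a_i .
\]
The products run over the intermediate copies in order, and the words $\alpha_1,\alpha_1',\alpha_2,\alpha_2'$ involve only the letters of $z_w^\pm$ and $z_{w'}^\pm$.

The word $X$ has length $4s$, and its letters alternate cyclically between $a^{\pm1}$ and the other letters. Hence $\sigma(u_\gamma)$ and $\sigma(u_\delta)$ are both at least $(k-2j)(4sr-1)$. Moreover, the reduced form of $u_\gamma$ is a concatenation of blocks of length $4s+1$, each ending in two equal letters, while that of $u_\delta$ has no two equal adjacent letters. So $u_\gamma$ has no common factor of length greater than $4s+1$ with $u_\delta$ or with $u_\delta^{-1}$.

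Let $U,U'$ be the words of $\Gamma_t,\Gamma_{t'}$, and set $\tilde U=\alpha_1^{-1}U\alpha_2$ and $\tilde U'=\alpha_1'U'(\alpha_2')^{-1}$. These multiplications cannot cancel a letter of a post, so they do not change $\sigma$. By \eqref{eq:homotopy} we have $u_\gamma\tilde U'=\tilde Uu_\delta$. In the Cayley tree of the free group this is a geodesic quadrilateral, and each side is contained in the union of the other three. The sides $u_\gamma$ and $u_\delta$ share at most $4s+1$ edges. Hence all but $O(1)$ of their switches are distinct two-edge subpaths of the sides $\tilde U$ and $\tilde U'$. Thus
\begin{equation}\label{eq:switch}
\sigma(U)+\sigma(U')\ge 8sr(k-2j)-O(1).
\end{equation}

\smallskip\noindent\emph{Step 3: switches force insertions.}
Since $t$ is just after $w$, an edge or 2-face meeting $P(t)$ either has source $w$, in which case its cone lies in $N(w)$, or has a cone disjoint from $N(w)$. So $\Gamma_t$ meets $N(w)$ in $\nu(w)+1$ arcs, one for each maximal stretch of the walk during which the path contains $w$. The set $N(w)$ is convex, misses $Z$, and has $W_w$ as a chord. After a homotopy, each of these arcs crosses $W_w$ at most once. Thus $U$ is the word of a curve which crosses $W_w$ at most $\nu(w)+1$ times.

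The segment $W_w$ and the rays of $z_w^\pm$ form a simple closed curve $\Lambda$ through $\infty$. By (P1) and (P2), for each intermediate $i$ the ray of $a_i$ lies on one side of $\Lambda$ and the rays of $b_i,c_i$ lie on the other. Fix a way of reducing the sequence of crossings of our curve. Between the two crossings which form a switch of $U$, the curve passes from one side of $\Lambda$ to the other while reading a word which reduces to the identity. It therefore crosses the rays of $z_w^\pm$ an even number of times, and so it must cross $W_w$. Different switches give disjoint portions of the curve. Hence $\sigma(U)\le\nu(w)+1$.

The same argument, with time reversed, gives $\sigma(U')\le\nu(w')+1$. The proposition now follows from \eqref{eq:switch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b) and (c)]
Each copy has at least $4sr$ main points with long lanes. Match $4sr$ of those in copy $j$ with $4sr$ of those in copy $k+1-j$. Proposition~\ref{prop:pair} gives
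\[
\dist(\gamma,\delta)\ge 2\cdot4sr\sum_{1\le j<k/2}8sr(k-2j)-O(r)=16s^2r^2k(k-2)-O(r).
\]
Given $n$, take the largest $r$ for which the construction uses at most $n$ points. Then $n=kr(4s+15)+O(1)$, so
\[
\liminf_{n\to\infty}\frac{\Delta(4,n)}{n^2}\ \ge\ \Bigl(1-\frac2k\Bigr)\Bigl(\frac{4s}{4s+15}\Bigr)^2 .
\]
Letting $s$ and $k$ grow and using part (a) proves (b).

For $d\ge5$, take the product of $P$ with a $(d-4)$-dimensional simplex, and add to $f$ a generic functional on the simplex. Projection to $P$ maps the monotone paths of the product onto those of $P$. It sends a flip either to a flip or to no change at all. Hence $\Delta(d,n)\ge\Delta(4,\lfloor n/(d-3)\rfloor)$. Together with (a), (b) and Theorem~\ref{thm:three}(a), this proves (c).
\end{proof}

\section{On the number of monotone paths}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We define digraphs $S_k$ with $3^k$ vertices, one entrance and two exits, called \emph{major} and \emph{minor}. Let $S_0$ be a single vertex. To form $S_{k+1}$, take two copies $X,Y$ of $S_k$ and a copy $Z$ with all arrows reversed. Join
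\begin{itemize}
\item the major exit of $X$ to the entrance of $Y$,
\item the major exit of $Y$ to the major entrance of $Z$, and
\item the minor exit of $X$ to the minor entrance of $Z$.
\end{itemize}
The entrance of $S_{k+1}$ is that of $X$, its major exit is the exit of $Z$, and its minor exit is that of $Y$. Let $a_k$ and $b_k$ count the paths from the entrance of $S_k$ to its major and minor exit. Then
\[
a_{k+1}=a_k^3+b_k^2,\qquad b_{k+1}=a_kb_k ,
\]
so that $(a_k,b_k)=(1,1),(2,1),(9,2),(733,18)$ for $k=0,1,2,3$.

For $k\ge1$, form $D_k$ from $S_k$ and a reversed copy of it. Join major exit to major entrance and minor exit to minor entrance, and add an edge from the source to the sink. Then $D_k$ has $2\cdot3^k$ vertices and $a_k^2+b_k^2+1$ paths from source to sink.

To realize $D_k$, observe that a vertex of a simple 3-dimensional polytope can be truncated by the plane through any three nearby points on its edges. So a vertex with one incoming and two outgoing edges can be replaced with $S_1$, whichever outgoing edge is declared major. The source can be replaced in the same way: let its edge to the sink play the part of the entrance, and make the new vertex on that edge the earliest. The reversed statements hold as well. By induction, repeated truncation replaces any such vertex with $S_k$ or its reverse. Now $D_1$ arises from a tetrahedron by truncating the source, and $D_k$ arises from $D_1$ by replacing each vertex with $S_{k-1}$ or its reverse. So $D_k$ is the directed graph of a simple 3-dimensional polytope.

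The digraph $D_3$ has $54$ vertices and $733^2+18^2+1=537614$ paths. For $n=3^k\ge27$ we have $a_k^2\ge(733^2)^{n/27}>1.63^n$, since $733^2=537289$ and $1.63^{27}<536000$.
\end{proof}

\section{Conclusions}\label{sec:end}

The table summarizes the results on the diameter of $G(P,f)$ for polytopes with $n$ vertices or $m$ facets.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
\hline
 & value & reference\\ \hline
$d=3$, maximum, $n\ge5$ & $\lceil(n-2)^2/4\rceil$ & Theorem~\ref{thm:three}(a)\\
$d=3$, simple, maximum & $\lceil\frac13\lfloor m^2/4\rfloor\rceil$ & Theorem~\ref{thm:three}(b)\\
$d=3$, minimum & $\lfloor(n+5)/4\rfloor$ & Theorem~\ref{thm:three}(c)\\
$d=4$, or all $d$, maximum & $(1-o(1))n^2$ & Theorem~\ref{thm:all}(a),(b)\\
fixed $d\ge5$, maximum & $\Theta(n^2)$ & Theorem~\ref{thm:all}(c)\\ \hline
\end{tabular}
\end{center}

We have not determined the leading constant for fixed $d\ge5$. Our bounds place it between $(d-3)^{-2}$ and $1$. The construction of Section~\ref{sec:high} uses the fact that two segments in the plane can cross while their endpoints stay apart, and we do not know how to carry it over to higher dimensions.

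\begin{question}
Is $\Delta(d,n)=(1-o(1))n^2$ for every fixed $d\ge5$?
\end{question}

The minimum diameter for $d\ge4$ also remains open. So does the exponential growth rate of the maximum number of monotone paths on simple 3-dimensional polytopes with $2n$ vertices. By Theorem~\ref{thm:count} and \cite{CG}, the upper limit of the $n$th root of this number lies between $1.63$ and $1.6779$.

\begin{thebibliography}{99}

\bibitem{ADZ} C.A.~Athanasiadis, J.A.~De~Loera and Z.~Zhang, \emph{Enumerative problems for arborescences and monotone paths on polytope graphs}, J. Graph Theory \textbf{99} (2022), 58--81. Statement numbers refer to arXiv:2002.00999.

\bibitem{AER} C.A.~Athanasiadis, P.H.~Edelman and V.~Reiner, \emph{Monotone paths on polytopes}, Math. Z. \textbf{235} (2000), 315--334.

\bibitem{BKS} L.J.~Billera, M.M.~Kapranov and B.~Sturmfels, \emph{Cellular strings on polytopes}, Proc. Amer. Math. Soc. \textbf{122} (1994), 549--555.

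\bibitem{BS} L.J.~Billera and B.~Sturmfels, \emph{Fiber polytopes}, Ann. of Math. \textbf{135} (1992), 527--549.

\bibitem{BD} A.E.~Black and J.A.~De~Loera, \emph{Monotone paths on cross-polytopes}, arXiv:2102.01237.

\bibitem{BX} A.E.~Black and L.~Xue, \emph{Any proof of polynomial Hirsch must be completely incoherent}, arXiv:2607.11628.

\bibitem{CG} F.~Cl\'ement and D.~Guyer, \emph{Monotone paths on acyclic 3-regular graphs}, arXiv:2508.02108.

\bibitem{Fe} S.~Felsner, \emph{Lattice structures from planar graphs}, Electron. J. Combin. \textbf{11} (2004), R15.

\bibitem{KNK} S.~Khuller, J.~Naor and P.~Klein, \emph{The lattice structure of flow in planar graphs}, SIAM J. Discrete Math. \textbf{6} (1993), 477--490.

\bibitem{RR} V.~Reiner and Y.~Roichman, \emph{Diameter of graphs of reduced words and galleries}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2779--2802.

\bibitem{ZQZ} W.~Zhang, J.~Qian and F.~Zhang, \emph{Flip-distance between $\alpha$-orientations of graphs embedded on plane and sphere}, arXiv:1706.00970.

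\bibitem{Zi} G.M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}
\end{document}
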